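# A proof of the eigenstate area law for finite two-dimensional lattices at strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an area law for the exact high-energy eigenstates of the spin-½ Heisenberg model with random fields of strength $W$, in two dimensions and on any other lattice. The proof covers up to $(\ln W)^{5-\epsilon}$ spins and makes no assumption on level statistics. The mean entanglement entropy of any region is $\pi/(4W\ln2)$ bits per boundary bond, with a relative error $W^{-1/2+o(1)}$. We also obtain the exact leading distribution of the local magnetization, which violates the eigenstate thermalization hypothesis. For an $L\times L$ lattice, the results hold once $\ln W\ge L^{2/5+\epsilon}$.

## I. Introduction

An isolated interacting system is expected to act as its own heat bath, and its excited eigenstates then carry extensive entanglement. Many-body localization (MBL) is the proposal that strong disorder prevents this [1]. One of its sharpest signatures is that eigenstates in the middle of the spectrum obey an area law [2].

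In one dimension, this picture has a mathematical basis. Imbrie derived MBL from an assumption on level statistics [3], and his argument was recently amended and extended [4]. Without that assumption, localization has been proved on resonance-free segments [5] and for heavy-tailed weak links [4]. Exact eigenstates have also been controlled in the quantum sun model and in models built from classical codes [6].

For two-dimensional lattices, the evidence is numerical and experimental. Decker, Kennes, and Karrasch [7] computed excited eigenstates of the Heisenberg model on up to $60\times7$ sites. They observed an entropy proportional to the length of the cut, with a coefficient that they fitted to $c(W)=a/(W-W_c)$. Other tensor-network and $\ell$-bit studies also found a localized regime [8]. Avalanche arguments, however, predict that the required disorder diverges with system size [9], and recent simulations and experiments see such a drift [10]. The rigorous results in this setting that we know of control the dynamics for a long but finite time [11] and do not determine the eigenstates. Ordinary perturbation theory determines them only if $W$ is exponentially large in the number of spins $N$, that is, for $N\lesssim\ln W$.

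In this paper, we prove the area law reported in Ref. [7] for $N\le(\ln W)^{5-\epsilon}$, and we calculate its coefficient. Both sides of the lattice may diverge, and the region may have any shape. Since $W$ has to grow with $N$, this is a theorem about the finite-size MBL regime. It does not establish a phase at fixed disorder.

## II. Model and Method

We consider
$$
H=\sum_{\langle i,j\rangle}\mathbf S_i\cdot\mathbf S_j+\sum_i h_iS_i^z \tag{1}
$$
on any graph with $N\ge2$ sites, with independent fields $h_i$ uniform in $[-W,W]$. This includes the $L_1\times L_2$ lattices of Ref. [7], with open or cylindrical boundaries.

Label the $S^z$ configurations by $x\in\{0,1\}^N$, and let $|x-y|$ be their Hamming distance. Up to a constant,
$$
H=\operatorname{diag}(h\cdot x)+V,\qquad \|V\|\le N^2,\qquad V(x,y)=0\ \text{ for } |x-y|>2 .
$$
We let $W\to\infty$ and allow the graph to change with $W$, subject to
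$$
N^{1/5}\ln N=o(\ln W). \tag{2}
$$
All error terms refer to this limit. Define
$$
t=\big\lceil\max(N^{1/5},\sqrt{\ln W})\big\rceil,\qquad Q=3t^5 .
$$
Then $N\le t^5$, $t\to\infty$, and $Q^t=W^{o(1)}$. At most $Q^k$ vectors in $\{0,\pm1\}^N$ have $k$ or fewer nonzero entries.

Our main tool is localization in Fock space.

**Theorem 1.** *For every $K$ there is a constant $C$ with the following property. For large $W$ and any fixed configuration $\sigma$, with probability at least $1-W^{-K}$, every orthonormal eigenbasis $(\psi_a)$ of $H$ satisfies*
$$
\sum_a|\psi_a(\sigma)|^2\sum_{|x-\sigma|>Ct}|\psi_a(x)|^2\le W^{-t}.
$$

The proof is in the Appendix. It applies to any Hermitian $V$ that is independent of the fields and has the two properties displayed above.

The difficulty is that $2^N$ energies depend on only $N$ random numbers, so resonances are strongly correlated. We measure a set of resonant configurations by its affine dimension. This one number bounds both the size of the set and the probability that it is resonant. We apply the idea at successively finer energy resolutions. The outcome is that, at every scale $b$ from order $t$ to order $t^4$, each eigenstate is smaller than $W^{-cb}$ on a Hamming sphere of radius of order $b$. At the largest scale this beats the level spacing $2^{-N}$, which explains the exponent five.

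The framework is multiscale analysis with a two-volume alternative [12] and Wegner estimates [13]. The use of linearly independent energy denominators in many-body problems goes back to Refs. [3,5].

## III. Results

An overline denotes the average over the disorder and over all $2^N$ eigenstates. It is dominated by mid-spectrum states. Degeneracies may be resolved in any measurable way.

### A. Entanglement entropy and quenched disorder

Let $S_A$ be the von Neumann entropy of a region $A$, in bits. Let $|\partial A|$ be the number of bonds leaving $A$.

**Theorem 2.** *Under condition (2), uniformly in $A$,*
$$
\overline{S_A}=\frac{\pi}{4\ln2}\,\frac{|\partial A|}{W}+O\big(W^{-3/2+o(1)}\big). \tag{3}
$$

For a vertical cut, $|\partial A|=L_2$. The leading entropy is therefore linear in $L_2$ and independent of $L_1$, and $c(W)\sim1.133/W$. Thus the numerator of the fit in Ref. [7], read as a large-$W$ asymptote, is $a=\pi/(4\ln2)$.

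### B. Eigenstate thermalization hypothesis

Let $m_i=\langle2S_i^z\rangle$ in an eigenstate, and let $q_i$ be the number of neighbors of site $i$.

**Theorem 3.** *Under condition (2), for every fixed even Lipschitz function $\varphi$ with $\varphi(1)=0$,*
$$
\overline{\varphi(m_i)}=\frac{q_i}{4W}\int_{-\infty}^{\infty}\varphi\Big(\frac{\Delta}{\sqrt{1+\Delta^2}}\Big)d\Delta+O\big(W^{-3/2+o(1)}\big). \tag{4}
$$

In particular, $\overline{m_i^2}=1-\pi q_i/(4W)+O(W^{-3/2+o(1)})$. Eigenstate thermalization at infinite temperature would instead give $\overline{m_i^2}\to0$ as $N\to\infty$.

Enclosing a step function between Lipschitz functions gives, for fixed $0<\theta<1$,
$$
\mathbb P(|m_i|\le\theta)=(1+o(1))\,\frac{q_i\,\theta}{2W\sqrt{1-\theta^2}} .
$$
For $W=100$, $q_i=4$, and $\theta=0.95$, the leading term is about 6%. These parameters lie outside the proven regime, but the value is consistent with the bound of 10% reported in Ref. [7].

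### C. Derivation of Theorems 2 and 3

Both coefficients come from a single resonant bond. This two-level picture is familiar from chains [14]. We must show that no other process contributes at order $1/W$.

Let $f(\psi)$ denote either $S_A$ or $\varphi(m_i)$, so that $|f|\le W^{o(1)}$. We need two continuity properties of $f$ on unit vectors.

(i) If $\|\psi-\chi\|\le\varepsilon$, then $|f(\psi)-f(\chi)|\le W^{o(1)}(\varepsilon+W^{-2})$.

(ii) If $1-|\psi(x)|^2\le\varepsilon^2$ for some $x$, then $|f(\psi)|\le W^{o(1)}(\varepsilon^2+W^{-2})$.

Both are immediate for $\varphi(m_i)$. For the entropy, we use the Fannes–Audenaert inequality [15]: states of at most $N$ spins at trace distance $\tau$ differ in entropy by at most $\tau N+H_{\rm bin}(\tau)$, where $H_{\rm bin}$ is the binary entropy. For (ii), we first dephase the reduced state in the $S^z$ basis, which can only increase its entropy.

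*Reduction to two configurations.* Apply Theorem 1 with $K=4$ and average over $\sigma$. Apart from an expected fraction $2W^{-2}$, every eigenstate has weight at most $W^{-2}$ outside some Hamming ball of radius $Ct$. The exceptional states contribute $W^{-2+o(1)}$ to $\overline f$.

Call a nonzero $v\in\{0,\pm1\}^N$ *sparse* if it has at most $2Ct$ nonzero entries. There are $W^{o(1)}$ sparse vectors. Let $g_1=|h\cdot v_1|$ be the minimum of $|h\cdot v|$ among them, and let $g_2$ be the minimum over $v\ne\pm v_1$. Then $g_1\le g_2\le W$. Each $h\cdot v$ has density at most $1/(2W)$. For $v'\ne\pm v$, the pair $(h\cdot v,h\cdot v')$ has density at most $1/(2W)^2$, because $v$ and $v'$ have a nonzero integer $2\times2$ minor.

Take a nonexceptional eigenstate $\psi$ with energy $E$. Let $x_0$ minimize $|h\cdot x-E|$ in its ball. Every $x$ in the ball then satisfies $|h\cdot x-E|\ge|h\cdot(x-x_0)|/2$. At most one of $x_0\pm v_1$ is a configuration, and we call it $x_1$. Since $\|(h\cdot x-E)\psi\|=\|V\psi\|\le N^2$,
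$$
\|\psi\text{ off }x_0\|\le\frac{W^{o(1)}}{g_1},\qquad
\|\psi\text{ off }\{x_0,x_1\}\|\le\frac{W^{o(1)}}{g_2}. \tag{5}
$$

*Samples with $g_1>\sqrt W$.* By (ii) and Eq. (5), these contribute at most
$$
W^{o(1)}\big(\mathbb E[g_1^{-2};\,g_1>\sqrt W]+W^{-2}\big)\le W^{-3/2+o(1)} .
$$

*Samples with $g_1\le\sqrt W$.* Restrict $H$ to $\{x_0,x_1\}$. The diagonal entries differ by $\Delta=\pm h\cdot v_1+I$, where the Ising term $I$ lies in $\frac12\mathbb Z$ and $|I|\le N^2$. The off-diagonal entry is $\frac12$ if $v_1$ exchanges the spins on a bond, and zero otherwise. The gap is thus at least $\omega=\operatorname{dist}(h\cdot v_1,\frac12\mathbb Z)$.

By Eq. (5), $\psi$ solves the restricted eigenvalue equation up to an error $W^{o(1)}/g_2$. It therefore lies within
$$
\varepsilon=W^{o(1)}\min\{1,\,1/(g_2\omega)\}
$$
of a normalized eigenvector $\chi$ of the restricted matrix. If $x_1$ does not exist, we take $\chi=|x_0\rangle$. Integration against the joint density produces only logarithms from $g_2$ and $\omega$, so
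$$
\mathbb E[\varepsilon;\,g_1\le\sqrt W]\le W^{-3/2+o(1)}.
$$

Call a bond *relevant* if it leaves $A$ (Theorem 2) or contains $i$ (Theorem 3). Define, respectively,
$$
\Phi(\Delta)=H_{\rm bin}\Big(\tfrac12+\tfrac{\Delta}{2\sqrt{1+\Delta^2}}\Big)
\quad\text{or}\quad
\Phi(\Delta)=\varphi\Big(\tfrac{\Delta}{\sqrt{1+\Delta^2}}\Big).
$$
Set $G(x)=\Phi(\Delta)$ if $v_1$ is the exchange on a relevant bond whose spins are antiparallel in $x$. Here $\Delta$ is the diagonal energy change under that exchange. Otherwise set $G(x)=0$.

For either eigenvector $\chi$, we have $f(\chi)=G(x_0)=G(x_1)$. By (i) and Eq. (5), we may replace $f(\psi)$ with $\sum_x|\psi(x)|^2G(x)$ at a total cost $W^{-3/2+o(1)}$. Averaging over the eigenbasis turns this expression into $2^{-N}\sum_xG(x)$.

A given bond $\langle j,k\rangle$ is antiparallel in half of all configurations. On $|h_j-h_k|\le\sqrt W$, the density of $h_j-h_k$ is $1/(2W)+O(W^{-3/2})$. Dropping the requirement that this bond realizes the minimum $g_1$ costs $W^{-3/2+o(1)}$, by the joint density bound. Extending the integral to the whole line costs the same, because $\Phi(\Delta)=O(\Delta^{-2}\ln|\Delta|)$. Hence
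$$
\overline f=\frac{\#\{\text{relevant bonds}\}}{4W}\int\Phi(\Delta)\,d\Delta+O\big(W^{-3/2+o(1)}\big).
$$
This is Eq. (4). For the entropy, we substitute $\Delta=\cot\vartheta$ and integrate by parts twice:
$$
\ln2\int\Phi\,d\Delta=\int_0^\pi\cos\vartheta\,\ln\cot\frac\vartheta2\,d\vartheta=\pi .
$$
This proves Eq. (3). ∎

## IV. Discussion

We have shown that the area law and the pinning of spins seen in Ref. [7] are properties of exact eigenstates on arbitrarily large two-dimensional lattices, provided the disorder grows as in Eq. (2). Their leading coefficients contain no adjustable parameter. On an $L\times L$ lattice, $\ln W\ge L^{2/5+\epsilon}$ suffices, whereas ordinary perturbation theory needs $\ln W\gtrsim L^2$.

The results have three limitations. First, they are asymptotic and the constants are large, so they do not certify data at $W\approx100$. Second, they concern all but a small fraction of the eigenstates. Third, they do not cover the quasiperiodic potential of Ref. [7]. That potential has only two random parameters. Being separable, it also makes the two diagonals of every plaquette exactly degenerate in field energy.

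Avalanche estimates suggest a threshold $\ln W\sim(\ln L)^{1/3}$ [9], far below the one proved here. Our counting stops when choosing a configuration in a subspace of dimension $t^2$ costs about as much as a resonance gains. Such resonances are selected by the spin configuration and require no rare region of the fields. Whether they limit localization or only our proof remains open.

## Appendix: Proof of Theorem 1

We call a set of fields *negligible* if its probability is at most $W^{-ct}$ for an absolute constant $c>0$. A union of $O(t)$ negligible sets has probability $o(W^{-K})$. We write $H_U$ for the restriction of $H$ to a set $U$ of configurations.

### 1. Volume estimates

We treat the energy as an additional coordinate:
$$
z=(h,E)\in[-W,W]^N\times[-W^2,W^2].
$$
With $\hat x=(x,-1)$, we have $H-E=\operatorname{diag}(z\cdot\hat x)+V$.

Repeated halving of the sides partitions this box into nested *$s$-cells*, whose side lengths lie in $(s/2,s]$. We will bound bad sets of $z$ that, within each $s$-cell, do not depend on $E$. If such a set has relative volume $p$, then
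$$
\mathbb P\big(\text{some }E\text{ makes }(h,E)\text{ bad}\big)\le4W^2p/s. \tag{A1}
$$

**Lemma 1.** *Suppose a subset of an $s$-cell meets every translate of a $k$-dimensional linear space $T$ in a set of diameter at most $\eta$. Then its relative volume is at most $(4Q\eta/s)^k$.*

*Proof.* Each slice has volume at most $(2\eta)^k$. The projection of the cell along $T$ is a zonotope. Its volume is a sum of $\binom{N+1}{k}\le Q^k$ determinants, each at most $(2/s)^k$ times the volume of the cell. ∎

**Lemma 2.** *Suppose some $v\in\{0,\pm1\}^N$ satisfies $v\cdot x\ge v\cdot x'+1$ for all $x\in U$ and $x'\in U'$. In any $s$-cell, the set where the spectra of $H_U$ and $H_{U'}$ are within $\eta$ of each other has relative volume at most $8Q^2|U||U'|\eta/s$.*

*Proof.* Along $h+\tau v$, the difference between an ordered eigenvalue of $H_U$ and one of $H_{U'}$ grows at rate at least one. Apply Lemma 1 with $k=1$ to each pair. ∎

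### 2. Resonant vertices

Fix a 1-cell with center $(\bar h,\bar E)$. We first isolate the sites involved in low-order resonances. Start with $B=\emptyset$. Whenever some $v\in\{0,\pm1\}^N$ has $|\bar h\cdot v|\le2\sqrt W$ and between $1$ and $t$ nonzero entries outside $B$, add its support to $B$.

Suppose this happens $k=2K+2$ times, where we take $K$ to be an integer. Then there are $k$ vectors with at most $kt$ nonzero entries and $|h\cdot v|\le3\sqrt W$, each involving a new site. Integrating over the new fields in reverse order bounds the probability by
$$
Q^{k^2t}(3/\sqrt W)^k=W^{-K-1+o(1)}.
$$
We discard these fields. From now on $|B|\le kt$, so $2^{|B|}=W^{o(1)}$.

A *vertex* $\xi$ is a configuration of the sites outside $B$. Let $d$ be the Hamming distance between vertices, and let $R(\xi)$ be the distance to the restriction of $\sigma$. A wave function assigns to each vertex a vector $u(\xi)\in\mathbb C^{2^{|B|}}$. Matrices become block matrices, and we use the operator norm on blocks. Because $R$ is an affine function of $x$ with coefficients in $\{0,\pm1\}$, Lemma 2 applies to sets with separated ranges of $R$.

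Call $\xi$ *on-shell* if $|\bar h\cdot x-\bar E|\le\sqrt W$ for some $x$ extending $\xi$. By the construction of $B$, distinct on-shell vertices are more than $t$ apart. At all other vertices, $|z\cdot\hat x|\ge\sqrt W/2$ throughout the cell.

We will use Schur complements of $H_D-E$ onto a subset $D_0\subset D$. Let $\Psi(z)$ extend a function on $D_0$ to a solution of $(H_D-E)u=0$ on $D\setminus D_0$. The Schur complement is $F=\Psi^\dagger(H_D-E)\Psi$, and it obeys
$$
F(z)-F(z')=\Psi(z')^\dagger\operatorname{diag}\big((z-z')\cdot\hat x\big)\Psi(z).
$$
If the part of $\Psi$ outside $D_0$ has norm at most $W^{-1/10+o(1)}$ at both points, this gives
$$
\big\|F(z)-F(z')-\operatorname{diag}\big((z-z')\cdot\hat x\big)\big\|\le W^{-1/6}|z-z'|. \tag{A2}
$$

For on-shell $\xi$, define $F_\xi$ by taking $D_0=\{\xi\}$ and $D$ the ball of radius $t$ around $\xi$. The rest of this ball is off-shell, so Eq. (A2) holds on the 1-cell.

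Put $\delta=W^{-t/30}$. Call an on-shell vertex $\xi$ *resonant* in a $\delta$-cell if, somewhere in that cell, $F_\xi$ has an eigenvalue of modulus at most $\delta$. The set $\mathcal R$ of resonant vertices is fixed within each $\delta$-cell.

**Lemma 3.** *If $(H-E)u=0$ outside $\mathcal R$, then*
$$
\|u(\xi)\|\le\max_{\zeta\in\mathcal R}W^{-d(\xi,\zeta)/10}\|u(\zeta)\| .
$$

*Proof.* At an off-shell vertex, the equation bounds $\|u(\xi)\|$ by $W^{-1/3}$ times the maximum of $\|u\|$ within distance 2.

At an on-shell vertex outside $\mathcal R$, put $D'=D\setminus\{\xi\}$. Then
$$
F_\xi u(\xi)=V_{\xi,D'}(H_{D'}-E)^{-1}V_{D',D^c}\,u .
$$
Expand the resolvent in powers of $V$. A term must travel farther than $t$, so it contains at least $(t-1)/2$ pairs of a denominator and a factor $V$. Each pair contributes at most $W^{-1/3}$. The right side is therefore at most $W^{-t/7}$ times the maximum of $\|u\|$ within distance $t+2$. As $\|F_\xi^{-1}\|\le W^{t/30}$, the norm $\|u(\xi)\|$ is at most $W^{-(t+2)/10}$ times that maximum.

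In both cases, if $u(\xi)\neq0$, there is a vertex $\xi'\ne\xi$ with $\|u(\xi)\|\le W^{-d(\xi,\xi')/10}\|u(\xi')\|$. We iterate this step. The norms increase strictly, so the iteration ends in $\mathcal R$. ∎

Lemma 3 shows that $H-E$ is invertible on the complement of $\mathcal R$. From now on, $F$ is the Schur complement of the full $H-E$ onto $\mathcal R$. Its extension operator satisfies $\|\Psi(\xi,\zeta)\|\le W^{-d(\xi,\zeta)/10}$. By the Schur test, Eq. (A2) holds on each $\delta$-cell. Moreover,
$$
\|F(\xi,\zeta)\|\le W^{1-d(\xi,\zeta)/10}\qquad(\xi\ne\zeta). \tag{A3}
$$
Every eigenstate with energy $E$ satisfies $F\psi_{\mathcal R}=0$.

### 3. Counting resonances

We work at the scales $n=16,32,64,\dots$ with $n\le t$. At scale $n$, set
$$
\rho=nt,\qquad \ell=n^2t,\qquad b=8n^3t,\qquad \mathcal B=\{R\le8b\}.
$$
We will repeatedly use
$$
Q^{O(b)}=W^{o(n^3)}=W^{o(\ell)}=\delta^{-o(n^2)} . \tag{A4}
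$$

Regard vertices as points of Euclidean space. An affine subspace $X$ is *admissible* if it is obtained from one vertex $\xi_0\in\mathcal B$ by at most $8n^2$ operations of the following two kinds:

- adjoin a direction with entries in $\{0,\pm1\}$, at most $\rho$ of them nonzero;
- adjoin a vertex at Euclidean distance less than $1/4$ from the current subspace.

The second operation leaves every constant coordinate constant. Hence all vertices of $X$ lie within Hamming distance $8n^2\rho=b$ of $\xi_0$.

At most $Q^k$ vertices lie within $1/4$ of a $k$-dimensional subspace. Indeed, their projections are at least $1/2$ apart and lie in a ball of radius $\sqrt N$. There are thus $Q^{O(b)}$ ways to choose an admissible subspace together with up to $n^2$ of its vertices.

**Lemma 4.** *Outside a negligible set of fields, and for all $E$, no admissible subspace contains $n^2$ affinely independent resonant vertices.*

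*Proof.* Fix a 1-cell and affinely independent on-shell vertices $\xi_1,\dots,\xi_m$, where $m=n^2$. If they are resonant in the $\delta$-cell of $z$, then by Eq. (A2) each $F_{\xi_j}(z)$ has an eigenvalue of modulus at most $W^{o(1)}\delta$. Fix the positions of these eigenvalues in the ordered spectra. There are $2^{|B|m}$ choices.

Let $M$ be the matrix with rows $\hat\xi_j=(\xi_j,-1)$, extended by zero on $B$. It has integer entries and rank $m$, so $\det MM^{\mathsf T}\ge1$. Its singular values are at most $Q$, so at least $m/2$ of them are at least $1/Q$. Let $T$ be the span of the corresponding right singular vectors.

Suppose $z$ and $z'$ both belong to the event and $z-z'\in T$. Equation (A2) and Weyl's inequality give
$$
|\hat\xi_j\cdot(z-z')|\le W^{o(1)}\delta+W^{-1/6}|z-z'|\qquad\text{for all }j .
$$
Hence $|z-z'|\le W^{o(1)}\delta$. By Lemma 1, the event has relative volume at most $(W^{o(1)}\delta)^{n^2/2}$. We sum over the choices using Eq. (A4) and apply Eq. (A1). The resulting probability is at most $W^2\delta^{\,n^2/2-1-o(n^2)}$, which is negligible. ∎

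Connect two resonant vertices if their distance is at most $\rho$. A *cluster* is a connected component that meets $\mathcal B$. The direction space of its affine hull $\operatorname{aff}C$ is spanned by the connecting steps. Adjoining these steps one at a time and using Lemma 4, we find
$$
\dim\operatorname{aff}C\le n^2-2,\qquad |C|\le Q^{n^2}.
$$

Call $C$ *deep* in a $\delta^n$-cell if, somewhere in that cell, the diagonal block $F_C$ has an eigenvalue of modulus at most $\delta^n$. Let $\mathcal D$ be the union of the deep clusters.

**Lemma 5.** *Outside a negligible set of fields, and for all $E$, no admissible subspace contains deep clusters $C_1,\dots,C_n$ such that, for every $j\ge2$, $\operatorname{aff}C_j$ is at Euclidean distance at least $1/4$ from $\operatorname{aff}(C_1\cup\dots\cup C_{j-1})$.*

*Proof.* Fix a $\delta$-cell on which Lemma 4 holds. This fixes the clusters. Consider $n$ of them with the stated separation.

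There are vectors $w_j$, vanishing on $B$, such that $w_j\cdot\hat x$ is zero on all earlier clusters and equals a constant of at least $1/4$ on $C_j$. For $j=1$, take $w_1\cdot\hat x\equiv1$. For $j\ge2$, take the affine function whose gradient is the unit vector along the shortest segment between the two hulls. The $w_j$ are linearly independent, and $|w_j|,|w_j\cdot\hat x|\le Q$.

If all the clusters are deep in the $\delta^n$-cell of $z$, each $F_{C_j}(z)$ has an eigenvalue of modulus at most $W^{o(1)}\delta^n$. Fix the positions of these eigenvalues, for which there are at most $(2^{|B|}Q^{n^2})^n$ choices. For two points of the event with $z-z'=\sum_j\alpha_jw_j$, Eq. (A2) and Weyl's inequality give
$$
\tfrac14|\alpha_j|\le Q\sum_{i<j}|\alpha_i|+W^{o(1)}\delta^n+W^{-1/6}|z-z'| .
$$
Solving this triangular system costs a factor $(4Q+1)^n=W^{o(1)}$. Hence $|z-z'|\le W^{o(1)}\delta^n$.

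Lemma 1 bounds the relative volume by $(W^{o(1)}\delta^{n-1})^n$. Each cluster is specified by one of its vertices. Equations (A4) and (A1) therefore give the negligible probability $W^2\delta^{\,n(n-2)-o(n^2)}$. ∎

Let $d_*\le d$ be the path distance in which hypercube edges have length one and moves within a cluster are free. The next lemma is deterministic, given Lemmas 4 and 5.

**Lemma 6.** *Let $\xi_0\in\mathcal B$ and $d_*(\xi_{i-1},\xi_i)\le\ell$ for $i=1,2,\dots$. If at most $n$ of the vertices $\xi_1,\xi_2,\dots$ lie outside $\mathcal D$, then $d(\xi_0,\xi_i)\le b$ for all $i$.*

*Proof.* Starting from $X=\{\xi_0\}$, we enlarge $X$ to contain each $\xi_i$ in turn, and we show that it stays admissible.

A cluster $C$ with $\operatorname{dist}(\operatorname{aff}C,X)<1/4$ can be *absorbed* as follows. Adjoin those of its connecting steps that raise the dimension, and then one of its vertices if necessary. This produces $\operatorname{aff}(X\cup C)$ in fewer than $n^2$ operations, each of which raises the dimension by one.

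The clusters absorbed earlier lie in $X$. So the maximal number of affinely independent absorbed vertices rises by at least the number of operations. By Lemma 4, as long as $X$ is admissible, all absorptions together have used fewer than $n^2$ operations.

To reach $\xi_i$, we distinguish two cases.

(a) If $\xi_i$ lies in a deep cluster whose hull is at distance less than $1/4$ from $X$, absorb that cluster.

(b) Otherwise follow a $d_*$-geodesic from $\xi_{i-1}$ to $\xi_i$. Absorb every cluster on it when it is reached, including those at the endpoints. Adjoin the remaining stretches in pieces of length at most $\rho$.

Distinct clusters are more than $\rho$ apart, and $\ell=n\rho$. The geodesic in (b) therefore meets at most $n$ clusters and needs at most $2n+1\le3n$ pieces.

Case (b) occurs at most $n$ times with $\xi_i\notin\mathcal D$. As long as $X$ is admissible, Lemma 5 shows that it has been completed at most $n-1$ times with $\xi_i\in\mathcal D$. Including a geodesic in progress, the pieces thus account for at most $6n^2$ operations.

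So at most $7n^2$ operations precede any new piece or absorption, and at most $8n^2$ have been used after it. By induction, $X$ remains admissible. ∎

### 4. Decay of eigenstates

Let $\psi$ be a normalized eigenstate with energy $E$. We evaluate all the sets above at $z=(h,E)$.

If $C$ is not deep, then $\|F_C^{-1}\|\le W^{\rho/30}$. For $\xi\in C$, the equation $F\psi_{\mathcal R}=0$ and Eq. (A3) give
$$
\|\psi(\xi)\|\le\Big(W^{\rho/30+1}|C|\sum_{k>\rho}Q^kW^{-k/20}\Big)\max_{\zeta\in\mathcal R\setminus C}W^{-d(C,\zeta)/20}\|\psi(\zeta)\| .
$$
The prefactor is less than one. Iterating this bound together with Lemma 3, we obtain for every vertex
$$
\|\psi(\xi)\|\le\max_{\zeta\in\mathcal D\cup\mathcal B^c}W^{-d_*(\xi,\zeta)/20}\|\psi(\zeta)\| . \tag{A5}
$$

**Lemma 7.** *Let $\Sigma_k=\{k-1\le R\le k+2\}$ and $\gamma=1/2240$. Outside a negligible set of fields, every normalized eigenstate satisfies $\max_{\Sigma_k}\|\psi\|\le W^{-\gamma b}$ for $k=2b$ or for $k=5b$.*

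*Proof.* Neighborhoods in this proof refer to $d_*$. To *close* a set means to add all vertices that can be reached from it by steps of length at most $\ell$, each ending in $\mathcal D$.

For each of the two values of $k$, let $Z_0$ be the closure of $\Sigma_k$. Let $Z_{i+1}$ be the closure of the $\ell$-neighborhood of $Z_i$. For $0\le i<n$, let $U_i$ be the $\ell/2$-neighborhood of $Z_i$.

By Lemma 6, $Z_n$ lies within Hamming distance $b$ of $\Sigma_k$. The family for $k=2b$ is thus contained in $\{R\le3b+2\}$. The family for $k=5b$ is contained in $\{4b-1\le R\le6b+2\}$.

All these sets are fixed within a $\delta^n$-cell, and each contains $W^{o(\ell)}$ configurations. We require the spectrum of every $H_{U_i}$ in the first family to be more than $2W^{-\ell/200}$ from the spectrum of every one in the second. By Lemma 2 and Eq. (A1), this fails with probability at most
$$
W^{2+o(\ell)-\ell/200}\,\delta^{-2n}.
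$$
This is negligible, since $\delta^{-2n}=W^{\ell/(15n)}\le W^{\ell/240}$.

For one of the two families, $E$ is then at least $W^{-\ell/200}$ from all the spectra. We work with that family. The eigenvalue equation on $U_i$ gives
$$
a_i:=\max_{Z_i}\|\psi\|\le W^{\ell/200+o(\ell)}\max_y\|\psi(y)\| , \tag{A6}
$$
where $y$ runs over the vertices with $\ell/2<d_*(y,Z_i)\le\ell/2+2$. Set $a_n=1$ and
$$
\mu=\max_{0\le i\le n}W^{-i\ell/280}a_i .
$$

Fix $i<n$ and such a vertex $y$. Let $\zeta$ realize the maximum in Eq. (A5) for $y$, and put $r=d_*(y,\zeta)$. Because $Z_i$ is closed and $Z_n\subset\mathcal B$, the vertex $\zeta$ either lies in $Z_i$ or is farther than $\ell$ from it. Hence $r\ge\ell/3$.

Also, $\zeta$ is within $j\ell$ of $Z_i$ for an integer $j\le r/\ell+2\le7r/\ell$. So $\zeta\in Z_{i+j}$ if $i+j<n$, and otherwise we use $\|\psi(\zeta)\|\le1$. In both cases, $\|\psi(\zeta)\|\le\mu W^{i\ell/280+r/40}$. Therefore
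$$
\|\psi(y)\|\le\mu W^{i\ell/280-r/40}\le\mu W^{i\ell/280-\ell/120}.
$$
Inserting this into Eq. (A6) shows that $W^{-i\ell/280}a_i<\mu$ for all $i<n$. The maximum defining $\mu$ is thus attained at $i=n$, and $a_0\le W^{-n\ell/280}=W^{-\gamma b}$. ∎

*Completion of the proof.* For a given eigenstate, let $k_n\in\{2b,5b\}$ be the radius provided by Lemma 7 at scale $n$. These radii increase with $n$. At the largest scale, put $k_{2n}=\infty$. Define
$$
I_n=\{R\le k_n\},\qquad O_n=\{k_n<R\le k_{2n}\}.
$$
Let $P_n$ project onto $\{R\le40b+2\}$, except at the largest scale, where $P_n=1$. Its range contains $I_n$, $O_n$, and their boundaries.

In all cases $\operatorname{tr}P_n=W^{o(b)}$. Below the largest scale, this follows from Eq. (A4). At the largest scale, $n>t/2$ and $b>t^4$, so
$$
2^N\le2^{t^5}=W^{o(b)}.
$$
This is the only step that uses the exponent five.

By Lemma 7, the restrictions of $\psi$ to $I_n$ and $O_n$ solve the eigenvalue equations of $H_{I_n}$ and $H_{O_n}$ up to errors $W^{-\gamma b+o(b)}$. We apply Lemma 2 in each 1-cell to the at most four possible pairs of radii. Outside a negligible set, the two spectra are more than $2W^{-\gamma b/2}$ apart. One of the two restrictions therefore has norm at most $W^{-\gamma b/2+o(b)}$. Since $\sigma\in I_n$,
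$$
|\psi(\sigma)|^2\,\|\psi_{O_n}\|^2\le W^{-\gamma b+o(b)}\|P_n\psi\|^2 .
$$
Summing over an eigenbasis replaces $\|P_n\psi\|^2$ by $\operatorname{tr}P_n=W^{o(b)}$.

The smallest scale has $b=2^{15}t$ and $\gamma b>14t$, so the sum over all scales is at most $W^{-t}$. The sets $O_n$ cover every configuration with $|x-\sigma|>5\cdot2^{15}t+|B|$. The discarded fields have total probability at most $W^{-K}$. This proves Theorem 1 with $C=5\cdot2^{15}+2K+2$. ∎
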